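# Optimal plug-in Gaussian processes for linear functionals in the Darcy inverse problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Darcy inverse problem, a conductivity is recovered from noisy values of the solution of an elliptic equation. Averages and point values of the conductivity are basic targets, but their Fisher information can vanish. Minimax rates were recently found for a linearized model whose potential has one nondegenerate minimum. In the nonlinear model they were shown to be attainable only in special cases. We settle the nonlinear problem for integer Sobolev smoothness $s>d+2$. We differentiate a Gaussian process (GP) posterior mean for the solution and plug it into a conjugate GP model for the conductivity. For every conductivity and every bounded linear functional, the resulting posterior contracts at the rate given by the modulus of continuity of the linearized problem. No procedure does better at any interior point of the parameter space. Nothing is assumed about critical points, and the same priors serve all functionals. Slightly widened credible intervals have uniform asymptotic coverage and, at each interior point, length of the smallest possible order. We give explicit rates for smooth averages with an arbitrary positive definite Hessian at the minimum, and for point values of derivatives.

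## 1 Introduction

Consider the regression model
$$Y_i=u_f(X_i)+\varepsilon_i,\qquad \varepsilon_i\sim N(0,\sigma^2),\qquad i=1,\dots,2n. \tag{1}$$
The $X_i$ are uniform on a bounded domain $\mathcal O\subset\mathbb R^d$, and all $X_i$ and $\varepsilon_i$ are independent. The potential $u_f$ solves
$$L_fu:=\nabla\cdot(f\nabla u)=g\ \text{ in }\mathcal O,\qquad u=0\ \text{ on }\partial\mathcal O. \tag{2}$$
The source $g>0$ is known and the conductivity $f$ is unknown.

Our target is a linear functional $\psi(f)$, such as a weighted average or a derivative at a point. Equation (2) describes steady flow in a porous medium and is a standard test case for nonlinear statistical inversion (Stuart, 2010; Nickl, 2023). Rates for recovering the whole function $f$ are known for penalized least squares (Nickl et al., 2020), Gaussian priors on the conductivity (Giordano and Nickl, 2020), Gaussian priors on the potential (Koers et al., 2024), and convex two-step estimators (Wang, 2026).

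Less is known about functionals. Nickl and Paternain (2023) showed that in divergence-form models the efficient Fisher information can vanish even for smooth weights, which rules out a Bernstein–von Mises theorem at the rate $n^{-1/2}$. The closest work to ours is Liu, Chang and Hu (2026), who study $\int f\psi$ in white noise when the potential has a single nondegenerate minimum. Unless a compatibility condition holds, their linearized minimax rate depends on an effective dimension $T$ of the Hessian there. It is $n^{-(2s+T)/(4s+8)}$ for $T<4$, has a logarithmic factor at $T=4$, and is parametric for $T>4$. In the nonlinear model they prove the lower bounds for $T\le4$, with matching upper bounds for isotropic Hessians, and the parametric rate near references with $T>4$. This leaves the nonlinear rate open for anisotropic Hessians with $T\le 4$, which is the generic case in dimensions two and three. Potentials with several or degenerate critical points are also left open.

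In this article we characterize the nonlinear rate in all these cases. We construct one Gaussian posterior that attains the linearized rate at every $f$ and for every $\psi$, and we prove a matching lower bound at every interior $f$. The posterior also yields confidence intervals whose length adapts to the unknown geometry of the potential.

The approach comes from Liu and Li (2022). They showed that one GP posterior, with one hyperparameter, can be differentiated to any order without loss of rate. Their proof reads the posterior variance as the error of a noise-free ridge regression and controls it in the norm of the equivalent kernel. We apply this to the potential and use the resulting gradient as the coefficient of a second, linear, regression problem.

Several other ingredients are classical. The link between moduli of continuity, regularization and linear functionals is due to Li (1982) and Donoho (1994); see Knapik et al. (2011) for Bayesian linear inverse problems. Intervals that allow for worst-case bias appear in Donoho (1994) and Armstrong and Kolesár (2018). Benchmarks at individual parameters appear in Cai et al. (2013). Our second stage resembles the correction step of Hirshberg and Wager (2021).

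We use the following notation. The $L^p(\mathcal O)$ norm is $\|\cdot\|_p$, and $\|\cdot\|_*$ is the norm of the dual of $H^s=H^s(\mathcal O)$. Integrable functions act on $H^s$ by integration. We set $\mathbb V=H^2\cap H^1_0$ and
$$\|F\|_{-2}=\sup\Big\{\int Fv: v\in\mathbb V,\ \|v\|_{H^2}\le1\Big\}.$$
The operator $L_f^{-1}$ has zero boundary values. Unless stated otherwise, constants in $\lesssim$ and $\asymp$ depend only on the quantities in Assumption (A), and $O_P$ and $o_P$ are uniform in $f$ and $\psi$.

## 2 Main results

### 2.1 Plug-in Gaussian process for the conductivity

The following assumption is in force throughout.

**Assumption (A).** The domain $\mathcal O$ is bounded, connected and smooth, with $d\ge2$. The source $g\in C^\infty(\bar{\mathcal O})$ is strictly positive. For an integer $s>d+2$, the conductivity belongs to
$$\mathcal F=\{f\in H^s: f\ge f_{\min},\ \|f\|_{H^s}\le R\}.$$
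The positive constants $s,R,f_{\min},\sigma$ are known.

The procedure has two stages, each using half of the data.

In the first stage, give $u$ the centered GP prior with reproducing kernel Hilbert space (RKHS) $H^{s+1}\cap H_0^1$. Let $\tilde u$ be the posterior mean based on observations $1,\dots,n$. Let $\tilde f$ be a measurable minimizer of $\|\nabla\cdot(k\nabla\tilde u)-g\|_2$ over $k\in\mathcal F$. This is a version of the convex estimator of Wang (2026).

The second stage starts from the exact identity $u_f=\tilde u+L_f^{-1}\{g-\nabla\cdot(f\nabla\tilde u)\}$. Replacing $L_f^{-1}$ by $L_{\tilde f}^{-1}$ makes the right side affine in $f$. For $i=n+1,\dots,2n$, define
$$\tilde Ak=-L_{\tilde f}^{-1}\nabla\cdot(k\nabla\tilde u),\qquad \eta_i(k)=\tilde Ak(X_i),\qquad Z_i=Y_i-\tilde u(X_i)-u_{\tilde f}(X_i). \tag{3}$$
We adopt the working model $Z_i=\eta_i(f)+\varepsilon_i$. We give $f$ the centered GP prior whose RKHS is $H^s$ with norm $\|\cdot\|_{H^s}/R$. For $\psi\in(H^s)^*$, the posterior of $\psi(f)$ is then $N(\hat\theta_n,\hat V_n)$, where
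$$\hat\theta_n=\mathbf c^T(\mathbf G+\sigma^2R^{-2}I)^{-1}Z,\qquad \hat V_n=R^2\{\|\psi\|_*^2-\mathbf c^T(\mathbf G+\sigma^2R^{-2}I)^{-1}\mathbf c\}. \tag{4}$$
Here $\mathbf c_i=\langle\psi,\eta_i\rangle_*$ and $\mathbf G_{ij}=\langle\eta_i,\eta_j\rangle_*$. We call this the plug-in posterior. Neither prior depends on $n$ or $\psi$.

### 2.2 A local benchmark for linear functionals

The derivative of $f\mapsto u_f$ in the direction $k$ is $-L_f^{-1}\nabla\cdot(k\nabla u_f)$. Its $L^2$ norm is of order $\|\nabla\cdot(k\nabla u_f)\|_{-2}$. For $\psi\ne0$ we therefore define
$$\begin{aligned}\omega_n(f,\psi)^2&=\max_{0\ne k\in H^s}\frac{\psi(k)^2}{\|k\|_{H^s}^2+n\|\nabla\cdot(k\nabla u_f)\|_{-2}^2}\\&=\min_{v\in\mathbb V}\Big\{\|\psi-\nabla u_f\cdot\nabla v\|_*^2+\frac{\|v\|_{H^2}^2}{n}\Big\}.\end{aligned} \tag{5}$$
The two expressions agree by Lemma 10. Up to constants, $\omega_n$ is the modulus of continuity that governs the experiment linearized at $f$ (Donoho, 1994).

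The difficulty in the nonlinear problem is that the minimizing $v$ depends on the unknown gradient flow, and $\nabla u_f$ cannot be estimated at the rate $n^{-1/2}$. We avoid estimating this $v$. The posterior variance is itself a minimum, so it suffices to evaluate its objective at the unknown $v$. What is then needed is accuracy of order $n^{-1/2}$ for $\nabla\tilde u\cdot\nabla v$ in the weak norm $\|\cdot\|_*$. The first-stage GP has this accuracy, a plug-in property in the sense of Bickel and Ritov (2003), and it also estimates derivatives of $u_f$ well. This is why (3) contains $\nabla\tilde u$ and not $\nabla u_{\tilde f}$.

### 2.3 Posterior contraction and coverage

**Theorem 1.** *The following statements hold uniformly over $f\in\mathcal F$ and nonzero $\psi\in(H^s)^*$.*

*(a) We have $|\hat\theta_n-\psi(f)|+\hat V_n^{1/2}=O_P(\omega_n(f,\psi))$. In particular, the plug-in posterior contracts at $\psi(f)$ at the rate $\omega_n(f,\psi)$.*

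*(b) Let $\gamma\in(0,1)$, let $z$ be the upper $\gamma/2$ quantile of $N(0,1)$, and let $I_n$ be the interval $\hat\theta_n\pm\{(1+z^2)\hat V_n\}^{1/2}$. Then*
$$\liminf_{n\to\infty}\ \inf_{f,\psi}P_f(\psi(f)\in I_n)\ge1-\gamma.$$

At level 95%, $I_n$ uses the multiplier 2.20 in place of 1.96. The next result shows that the rate cannot be improved. Call $f_0$ *$\delta$-interior* if the closed $H^s$-ball of radius $\delta$ about $f_0$ lies in $\mathcal F$, and *interior* if this holds for some $\delta>0$.

**Theorem 2.** *Let $\delta>0$ and $\gamma\in(0,1/3)$. There is $c>0$ such that, for every $n$, every $\psi\ne0$ and every $\delta$-interior $f_0$, some $f_1$ with $\|f_1-f_0\|_{H^s}\le\delta$ has the following properties.*

*(a) Every estimator $\tilde\theta$ satisfies*
$$\max_{j=0,1}P_{f_j}\{|\tilde\theta-\psi(f_j)|\ge c\,\omega_n(f_j,\psi)\}\ge(1-\gamma)/2.$$

*(b) Suppose a random interval covers $\psi(f_j)$ with $P_{f_j}$-probability at least $1-\gamma$ for $j=0,1$. Then its length is at least $c\,\omega_n(f_0,\psi)$ with $P_{f_0}$-probability at least $1-3\gamma$.*

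Thus $\omega_n(f,\psi)$ is the correct normalization of the minimax error on every neighborhood of every interior point. Moreover, no uniformly valid interval is of smaller order than $I_n$ at any such point. The theorems also identify exactly when the parametric rate is available.

**Corollary 3.** *Fix $f\in\mathcal F$ and $\psi\neq0$. Then $\omega_n(f,\psi)=O(n^{-1/2})$ if and only if $\psi=\nabla u_f\cdot\nabla v$ for some $v\in\mathbb V$.*

A range condition of this type is the obstruction studied by Nickl and Paternain (2023). By Theorem 1, it is the only obstruction to the rate $n^{-1/2}$ in our model.

### 2.4 Minimax optimality in two examples

Let $J=\lceil(\log_2n)/(2s+4)\rceil$ and $h=2^{-J}$, so that $h^{s+2}\asymp n^{-1/2}$. Define
$$r_n(T)=n^{-1/2}\Big(\sum_{j=0}^J2^{j(4-T)}\Big)^{1/2}.$$
For fixed $T$,
$$r_n(T)\asymp\begin{cases}n^{-(2s+T)/(4s+8)},&T<4,\\(\log n/n)^{1/2},&T=4,\\n^{-1/2},&T>4.\end{cases}$$

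We first consider smooth averages. For $c>0$, let $\mathcal F_c$ consist of the $f\in\mathcal F$ for which there is a point $x_f$ with $\nabla u_f(x_f)=0$ and $|\nabla u_f(x)|\ge c|x-x_f|$ on $\bar{\mathcal O}$. Then $x_f$ is the minimum of $u_f$, and $\Lambda_f=\nabla^2u_f(x_f)\ge cI$. Put
$$T_f=\operatorname{tr}\Lambda_f/\lambda_{\max}(\Lambda_f)\in(1,d].$$
All values in this range occur, for example with constant $f$ and $g$ on ellipsoids.

**Theorem 4.** *Let $\psi(f)=\int f\psi$ with $0\ne\psi\in C^3(\bar{\mathcal O})$.*

*(a) Uniformly over $f\in\mathcal F_c$, we have $\omega_n(f,\psi)\lesssim r_n(T_f)$. The constant depends also on $c$ and $\|\psi\|_{C^3}$.*

*(b) If $f\in\mathcal F_c\cap C^\infty(\bar{\mathcal O})$ and $\psi(x_f)\ne0$, then $\omega_n(f,\psi)\asymp r_n(T_f)$, with constants depending on $f$ and $\psi$.*

These rates, and the role of an effective dimension, were discovered by Liu, Chang and Hu (2026). We derive them here in the form our theorems need. The new conclusion, from Theorems 1 and 4, is that one estimator attains them in the nonlinear model for every positive definite Hessian, without knowledge of $T_f$.

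The second example needs no condition on the potential.

**Theorem 5.** *Fix $x\in\mathcal O$ and a multi-index $\beta$ with $|\beta|<s-d/2$, and let $\psi(f)=\partial^\beta f(x)$. Uniformly over $f\in\mathcal F$,*
$$\omega_n(f,\psi)\lesssim n^{-(2s-2|\beta|-d)/(4s+8)}.$$
*The reverse bound holds whenever $\nabla u_f(x)=0$. The constants depend also on $x$.*

This is therefore the minimax rate over $\mathcal F$ whenever $x$ is a critical point of $u_f$ for some interior $f$. One posterior attains it for all these derivative orders.

**Remark.** The results concern rates and not sharp constants. They require $s>d+2$ and known $s$ and $R$. The plug-in posterior belongs to the working model (3), and we make no claim about the exact posterior of the nonlinear model. For saddles and degenerate critical points, (5) characterizes the rate for smooth averages, but we do not reduce it to a closed form.

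## 3 Non-asymptotic bounds for the main quantities

Write $e=u_f-\tilde u$ and $h_1=n^{-1/(2s+2)}$. The first lemma controls the first-stage error in strong and weak norms at once.

**Lemma 6.** *There is an event $E_n$, depending only on $X_1,\dots,X_n$, with $P(E_n^c)\lesssim h_1^{2s+2-2d}$, such that*
$$\mathbb E[1_{E_n}\|e\|_{H^2}^2]\lesssim h_1^{2(s-1-d/2)},\qquad \mathbb E[1_{E_n}\|\nabla e\|_{2d}^{2d}]\lesssim h_1^{2d(s-d/2)}.$$
*Moreover, for every nonrandom $v\in\mathbb V$,*
$$\mathbb E[1_{E_n}\|\nabla e\cdot\nabla v\|_*^2]\lesssim\|v\|_{H^2}^2/n.$$

The next two lemmas bound the misspecification of the working model and its posterior variance.

**Lemma 7.** *We have $Z_i=\eta_i(f)+\rho(X_i)+\varepsilon_i$, where $\rho$ depends only on $f$ and the first half of the data, and*
$$\|\rho\|_2\lesssim\|e\|_{H^2}\|\nabla e\|_{2d}=o_P(n^{-1/2}).$$

**Lemma 8.** *We have $\hat V_n=O_P(\omega_n(f,\psi)^2)$.*

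The last lemma bounds $\omega_n$ through the regularity of a solution of the adjoint transport equation. Put $b=f\nabla u_f$ and
$$B\kappa=\nabla\cdot(\kappa b)=b\cdot\nabla\kappa+g\kappa.$$
For a compactly supported distribution $w$ with unitary Fourier transform $\hat w$, let $[w]_j=\|\hat w\|_{L^2(A_j)}$. Here $A_0=\{|\xi|\le1\}$ and $A_j=\{2^{j-1}<|\xi|\le2^j\}$ for $j\geq1$.

**Lemma 9.** *Let $K\subset\mathcal O$ be compact and $T\in[-d,5]$. Suppose that $w$ and $\Psi$ are distributions supported in $K$ such that*
$$[w]_j+[\Psi]_j\le C_02^{-jT/2}\quad(j\ge0),\qquad \langle\Psi,\varphi\rangle=\langle w,B\varphi\rangle\quad(\varphi\in H^s).$$
*If $\|k\|_{H^s}\le1$ and $\|\nabla\cdot(k\nabla u_f)\|_{-2}\le n^{-1/2}$, then $|\langle\Psi,k/f\rangle|\lesssim r_n(T)$. The constant depends also on $K$ and $C_0$.*

## Appendix A Proofs

We write $u=u_f$ when no confusion can arise.

### A.1 Proofs in Section 2

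**Proof of Theorem 1.** By Lemma 10, $\hat\theta_n=\sum a_iZ_i$ and
$$\hat V_n=R^2\Big\|\psi-\sum a_i\eta_i\Big\|_*^2+\sigma^2|a|^2.$$
The vector $a$ depends only on the design and the first half of the data. Lemma 7 gives
$$\hat\theta_n-\psi(f)=-\Big(\psi-\sum a_i\eta_i\Big)(f)+\sum a_i\varepsilon_i+\sum a_i\rho(X_i).$$
The middle term equals $\sigma|a|N$ with $N$ standard normal. Since $\|f\|_{H^s}\le R$, the Cauchy–Schwarz inequality yields
$$|\hat\theta_n-\psi(f)|\le\hat V_n^{1/2}\Big\{(1+N^2)^{1/2}+\sigma^{-1}\Big(\sum\rho(X_i)^2\Big)^{1/2}\Big\}.$$
Given the first half, $\sum\rho(X_i)^2$ has mean $n\|\rho\|_2^2/|\mathcal O|=o_P(1)$. Hence this sum is $o_P(1)$. Part (b) follows because $N$ has a continuous law. Part (a) follows from Lemma 8, and contraction follows from Chebyshev's inequality under the posterior. ∎

**Proof of Theorem 2.** Write $u_j=u_{f_j}$ and $\omega_{(j)}=\omega_n(f_j,\psi)$. Take a maximizer $k$ in (5) at $f_0$, scaled so that the denominator is $c_1^2$ and $\psi(k)=c_1\omega_{(0)}$. Here $0<c_1\le\min(\delta,1)$. Put $f_1=f_0+k\in\mathcal F$.

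The identity $L_{f_1}(u_1-u_0)=-\nabla\cdot(k\nabla u_0)$ and Lemma 11(b) give $\|u_1-u_0\|_2\lesssim c_1n^{-1/2}$. The Kullback–Leibler divergence between the two laws is therefore
$$\frac{n\|u_1-u_0\|_2^2}{\sigma^2|\mathcal O|}\lesssim c_1^2.$$
By Pinsker's inequality, we can fix $c_1$ so that their total variation distance is at most $\gamma$.

For $v\in\mathbb V$, integration by parts gives
$$\|\nabla(u_1-u_0)\cdot\nabla v\|_*=\sup_{\|\varphi\|_{H^s}\le1}\Big|\int(u_1-u_0)\nabla\cdot(\varphi\nabla v)\Big|\lesssim n^{-1/2}\|v\|_{H^2}.$$
The second form of (5) now shows that $\omega_{(1)}\asymp\omega_{(0)}$.

For small $c$, the events $\{|\tilde\theta-\psi(f_j)|<c\,\omega_{(j)}\}$, $j=0,1$, are disjoint. The sum of their probabilities under the respective laws is at most $1+\gamma$, which proves (a). An interval as in (b) contains both $\psi(f_0)$ and $\psi(f_1)$ with $P_{f_0}$-probability at least $1-3\gamma$, which proves (b). ∎

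**Proof of Corollary 3.** Sufficiency is immediate from (5). Conversely, suppose $n\omega_n^2$ is bounded. Then the minimizers $v_n$ are bounded in $\mathbb V$, and $\nabla u\cdot\nabla v_n\to\psi$ in $(H^s)^*$. Any weak limit point $v$ satisfies $\nabla u\cdot\nabla v=\psi$. ∎

**Proof of Theorem 4.** Let $v,\chi_0,w,\Psi$ be as in Lemma 12, and put $T=T_f$.

(a) Let the denominator in (5) be at most one. By (8),
$$\int\psi k=\langle\Psi,k/f\rangle+\int(1-\chi_0)v\,\nabla\cdot(k\nabla u).$$
The last term is $O(n^{-1/2})$. Lemmas 9 and 12(a) bound the first by a multiple of $r_n(\min(T,5))$, which is of the same order as $r_n(T)$.

(b) Any fixed $k$ with $\psi(k)\ne0$ gives $\omega_n\gtrsim n^{-1/2}$, so assume $T\le4$. We use the flow $\phi_t$ of $\nabla u$ and the ball $U$ of Section A.3.

*Step 1: inverting the transport operator.* For $F\in C^\infty(\bar{\mathcal O})$, set
$$k(x)=\int_0^\infty F(\phi_{-t}x)D_t(x)\,dt,\qquad D_t(x)=\exp\Big\{-\int_0^t\Delta u(\phi_{-t'}x)\,dt'\Big\}.$$
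Note that $D_t=\det\nabla\phi_{-t}$. Backward trajectories stay in $\bar{\mathcal O}$ and enter $U$ within a bounded time. There the backward flow is a uniform contraction.

Since $u$ is smooth, the variational equations show that $D_t$ and all spatial derivatives of $\phi_{-t}$ decay exponentially. All derivatives of $\log D_t$ of positive order are therefore bounded uniformly in $t$. The chain rule and a change of variables give
$$\|(F\circ\phi_{-t})D_t\|_{H^s}\lesssim\|D_t\|_\infty^{1/2}\|F\|_{H^s},$$
so $\|k\|_{H^s}\lesssim\|F\|_{H^s}$. Differentiating $D_t(x)k(\phi_{-t}x)$ at $t=0$ shows that $\nabla\cdot(k\nabla u)=F$. By (8), $\int\psi k=\int vF$.

*Step 2: choosing $F$.* Let $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, and put
$$\hat G=\langle\xi\rangle^4\hat w\,1_{\{|\xi|\le2^J\}},\qquad Q^2=\int_{|\xi|\le2^J}\langle\xi\rangle^4|\hat w|^2.$$
With $F=\chi_0G$ we have
$$\int vF=Q^2,\qquad\|F\|_{-2}\lesssim Q,\qquad\|F\|_{H^s}\lesssim h^{-s-2}Q\lesssim n^{1/2}Q.$$
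Hence (5) gives $\omega_n^2\gtrsim Q^2/n$.

*Step 3: bounding $Q$ below.* The difference operator in Lemma 12(b) has a symbol bounded by a multiple of $\min\{1,(\delta|\xi|)^4\}$. Taking $\delta=2^{-i}$ gives, for all large $i$,
$$2^{-iT}\lesssim\sum_j\min\{1,2^{8(j-i)}\}[w]_j^2.$$
By Lemma 12(a), the terms with $|j-i|>L$ contribute at most a multiple of $(2^{-L(8-T)}+2^{-LT})2^{-iT}$. For a large fixed $L$, it follows that
$$\sum_{|j-i|\le L}[w]_j^2\gtrsim2^{-iT}.$$
Multiply by $2^{4i}$ and sum over all large $i\le J-L$. Since $T\le4$, this gives $Q^2\gtrsim\sum_{j\le J}2^{j(4-T)}$ for large $n$. ∎

**Proof of Theorem 5.** Let the denominator in (5) be at most one, and fix a closed ball $K_1\subset\mathcal O$ centered at $x$. For $y\in K_1$, solve $y_t'=-b(y_t)$ with $y_0=y$. Define a measure $w$ by
$$\langle w,\varphi\rangle=\int_0^\infty\varphi(y_t)\exp\Big\{-\int_0^tg(y_{t'})\,dt'\Big\}dt.$$
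Its mass is at most $1/\min g$, and $\langle w,B\varphi\rangle=\varphi(y)$.

The potential decreases along $y_t$. By Lemma 11(a,d), $w$ is therefore supported in a compact subset of $\mathcal O$ that does not depend on $f$ or $y$. The Fourier transforms of $w$ and of the point mass at $y$ are bounded. Lemma 9 with $T=-d$ thus gives $\sup_{K_1}|k|\lesssim h^{s-d/2}$. The Sobolev inequality, rescaled to a ball of radius $h$, yields
$$|\partial^\beta k(x)|\lesssim h^{-|\beta|}\sup_{K_1}|k|+h^{s-|\beta|-d/2}\|k\|_{H^s}\lesssim h^{s-|\beta|-d/2}.$$
This is the upper bound.

Now suppose $\nabla u(x)=0$. Choose a smooth $\Phi$ supported in the unit ball with $\partial^\beta\partial_1^2\Phi(0)=1$. Put
$$\Phi_h=h^{s+2-d/2}\Phi((\cdot-x)/h),\qquad k=\partial_1^2\Phi_h.$$
Then $\|k\|_{H^s}\lesssim1$ and $\partial^\beta k(x)=h^{s-|\beta|-d/2}$. For $v\in\mathbb V$,
$$\int k\,\nabla u\cdot\nabla v=-\int\partial_1\Phi_h\,\nabla u\cdot\nabla\partial_1v+\int\Phi_h\,\partial_1(\nabla\partial_1u\cdot\nabla v).$$
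On the support of $\Phi_h$ we have $|\nabla u|\lesssim h$, so both terms are $O(h^{s+2}\|v\|_{H^2})$. The denominator in (5) is therefore bounded, and the lower bound follows. ∎

### A.2 Proofs in Section 3

**Proof of Lemma 6.** We follow the equivalent-kernel argument of Liu and Li (2022). Equip $H^{s+1}\cap H^1_0$ with the norm
$$\|\varphi\|_\sim^2=\|\varphi\|_{H^{s+1}}^2+\frac{n}{\sigma^2|\mathcal O|}\|\varphi\|_2^2.$$
For $|\beta|\le2$, the Gagliardo–Nirenberg inequality gives
$$\begin{aligned}|\partial^\beta\varphi(x)|&\lesssim h_1^{-|\beta|-d/2}\big(\|\varphi\|_2+h_1^{s+1}\|\varphi\|_{H^{s+1}}\big)\\&\lesssim h_1^{s+1-|\beta|-d/2}\|\varphi\|_\sim.\end{aligned} \tag{6}$$

Let $\tilde K_x$ represent evaluation at $x$ in this norm. Consider the operator $\sigma^{-2}\sum_{i\le n}\tilde K_{X_i}\otimes\tilde K_{X_i}$ minus its expectation. Its expected squared Hilbert–Schmidt norm is at most
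$$\sigma^{-4}n\sup_x\|\tilde K_x\|_\sim^4\lesssim h_1^{2s+2-2d}.$$
Let $E_n$ be the event that its operator norm is at most $1/2$. Markov's inequality bounds $P(E_n^c)$ as claimed. On $E_n$,
$$\|\varphi\|_{H^{s+1}}^2+\sigma^{-2}\sum_{i\le n}\varphi(X_i)^2\ge\tfrac12\|\varphi\|_\sim^2\quad\text{for all }\varphi.$$

Let $\ell$ be a bounded functional with dual norm $\|\ell\|_{\sim,*}$. By Lemma 10, its posterior variance $V$ is at most $2\|\ell\|_{\sim,*}^2$ on $E_n$. The same lemma shows that, given the design, $\ell(e)$ is Gaussian with variance at most $V$ and absolute mean at most $\|u\|_{H^{s+1}}V^{1/2}$. Hence, for each fixed $p\ge2$,
$$\mathbb E[1_{E_n}|\ell(e)|^p]\lesssim\|\ell\|_{\sim,*}^p.$$
Apply this to $\ell(\varphi)=\partial^\beta\varphi(x)$, use (6), and integrate over $x$. This proves the first two moment bounds.

For $\ell(\varphi)=\int\zeta\varphi$ we have $\|\ell\|_{\sim,*}^2\lesssim\|\zeta\|_2^2/n$. Let $(k_j)$ be an orthonormal basis of $H^s$. Since $e$ vanishes on the boundary,
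$$\begin{aligned}\mathbb E[1_{E_n}\|\nabla e\cdot\nabla v\|_*^2]&=\sum_j\mathbb E\Big[1_{E_n}\Big(\int e\,\nabla\cdot(k_j\nabla v)\Big)^2\Big]\\&\lesssim\frac1n\sum_j\|\nabla\cdot(k_j\nabla v)\|_2^2.\end{aligned}$$
The embedding $H^s\subset C^1$ bounds $\sum_j\{k_j(x)^2+|\nabla k_j(x)|^2\}$ uniformly in $x$. The last sum is therefore at most a multiple of $\|v\|_{H^2}^2$. ∎

**Proof of Lemma 7.** Since $g-\nabla\cdot(f\nabla\tilde u)=L_fe$ and $e\in\mathbb V$, the decomposition holds with
$$\rho=e-L_{\tilde f}^{-1}L_fe=-L_{\tilde f}^{-1}\nabla\cdot\{(f-\tilde f)\nabla e\}.$$
Lemma 11(b), Hölder's inequality and the embedding $H^1\subset L^{2d/(d-1)}$ give
$$\|\rho\|_2\lesssim\|f-\tilde f\|_2\|\nabla e\|_{2d}.$$
By Lemma 11(e) and the minimizing property of $\tilde f$,
$$\begin{aligned}\|\tilde f-f\|_2&\lesssim\|\nabla\cdot(\tilde f\nabla u)-g\|_2\\&\le\|\nabla\cdot(\tilde f\nabla\tilde u)-g\|_2+\|L_{\tilde f}e\|_2\\&\le\|L_fe\|_2+\|L_{\tilde f}e\|_2\lesssim\|e\|_{H^2}.\end{aligned}$$
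Lemma 6 now gives $\|\rho\|_2=O_P(h_1^{2s-1-d})=O_P(n^{-1/2}h_1^{s-d-2})$. This is $o_P(n^{-1/2})$ because $s>d+2$. ∎

**Proof of Lemma 8.** Let $v$ attain the minimum in (5). It is nonrandom. Put
$$\zeta=L_{\tilde f}v,\qquad a_i^0=|\mathcal O|\zeta(X_i)/n\quad(i>n).$$
By Lemma 11(b), $\|\zeta\|_2\lesssim\|v\|_{H^2}$. By the symmetry of $L_{\tilde f}$,
$$\int\zeta\,\tilde Ak=\int k\,\nabla\tilde u\cdot\nabla v.$$
Given the first half of the data, $\sum a_i^0\eta_i$ is thus a sum of independent elements of the Hilbert space $(H^s)^*$, with mean $\nabla\tilde u\cdot\nabla v$. Lemma 11(c) gives $\|\eta_i\|_*\lesssim\|\nabla\tilde u\|_{2d}$.

By Lemma 10, $\hat V_n\le R^2\|\psi-\sum a_i^0\eta_i\|_*^2+\sigma^2|a^0|^2$. Taking conditional expectations gives
$$\mathbb E(\hat V_n\mid\text{first half})\lesssim\|\psi-\nabla\tilde u\cdot\nabla v\|_*^2+(1+\|\nabla\tilde u\|_{2d}^2)\frac{\|v\|_{H^2}^2}{n}.$$
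Lemma 6 shows that $\|\nabla\tilde u\|_{2d}=O_P(1)$ and
$$\|\psi-\nabla\tilde u\cdot\nabla v\|_*\le\|\psi-\nabla u\cdot\nabla v\|_*+O_P(n^{-1/2}\|v\|_{H^2}).$$
The conditional expectation is therefore $O_P(\omega_n^2)$, and the conditional Markov inequality finishes the proof. ∎

**Proof of Lemma 9.** The proof is a commutator estimate in the spirit of DiPerna and Lions (1989). Put $\kappa=k/f$, so that $B\kappa=\nabla\cdot(k\nabla u)$. Choose $\chi\in C_c^\infty(\mathcal O)$ equal to one near $K$, and set
$$\kappa_1=\chi\kappa,\qquad b_1=\chi b,\qquad g_1=\nabla\cdot b_1=\chi g+\nabla\chi\cdot b.$$
All three are bounded in $H^s(\mathbb R^d)$. For $g_1$ this uses equation (2).

Let $B_1=b_1\cdot\nabla+g_1$. Let $S$ be the Fourier multiplier with symbol $m(h\xi)$, where $m$ is smooth, real and even, equals one for $|\xi|\le1$, and vanishes for $|\xi|\ge2$. Since $B_1=B$ near $K$,
$$\langle\Psi,\kappa\rangle=\langle\Psi,(1-S)\kappa_1\rangle+\langle Sw,B_1\kappa_1\rangle+\langle w,(B_1S-SB_1)\kappa_1\rangle.$$

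The first term is $O(h^{s+T/2})$, because $s+T/2\ge s-d/2>0$.

For the second term, write $B_1\kappa_1=\chi^2B\kappa+G$ with $G=2\chi\kappa\,\nabla\chi\cdot b$. We have
$$|\langle Sw,\chi^2B\kappa\rangle|\lesssim n^{-1/2}\|Sw\|_{H^2}\lesssim r_n(T).$$
The function $G$ is bounded in $H^s$ and vanishes near $K$. Hence $\langle Sw,G\rangle=-\langle(1-S)w,G\rangle=O(h^{s+T/2})$.

Let $p=|\hat b_1|+|\hat g_1|$. The third term is bounded by a multiple of
$$\iint|\hat w(\xi)|\,|m(h\xi)-m(h\xi')|\,\langle\xi'\rangle\,p(\xi-\xi')\,|\hat\kappa_1(\xi')|\,d\xi\,d\xi'.$$
The functions $\langle\cdot\rangle^sp$ and $\langle\cdot\rangle^s\hat\kappa_1$ are bounded in $L^2$. Therefore $\langle\cdot\rangle p$ and $\langle\cdot\rangle\hat\kappa_1$ are bounded in $L^1$. The integrand vanishes unless $\max(|\xi|,|\xi'|)>1/h$ and $\min(|\xi|,|\xi'|)<2/h$. We apply Young's inequality on three regions.

1. Suppose $|\xi-\xi'|\le1/(2h)$. Then $|\xi|\asymp|\xi'|\asymp1/h$ and $|m(h\xi)-m(h\xi')|\langle\xi'\rangle\lesssim|\xi-\xi'|$. The contribution is $O(h^{T/2}h^s)$.

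2. Suppose $|\xi-\xi'|>1/(2h)$ and $|\xi|\ge1/(2h)$. Then $|\xi-\xi'|\ge|\xi|/8$. The contribution is at most a multiple of
$$\|\langle\xi\rangle^{-s}\hat w\|_{L^2(|\xi|\ge1/(2h))}\|\langle\cdot\rangle^sp\|_{L^2}\|\langle\cdot\rangle\hat\kappa_1\|_{L^1}\lesssim h^{s+T/2}.$$

3. Suppose $|\xi-\xi'|>1/(2h)$ and $|\xi|<1/(2h)$. Then $|\xi'|>1/h$. The contribution is at most a multiple of
$$h^{2s-1}\|\hat w\|_{L^1(|\xi|\le1/h)}\lesssim h^{2s-1}(J+1)\max\{1,h^{(T-d)/2}\}.$$
This is $O(h^{s+T/2})$, because $s-1>\max(d,5)/2$.

Finally, $h^{s+T/2}\lesssim n^{-1/2}2^{J(4-T)/2}\le r_n(T)$. ∎

### A.3 Auxiliary results

**Lemma 10.** *Let $M:\mathbb H\to\mathbb H'$ be a bounded operator between Hilbert spaces. For $\ell\in\mathbb H$ and $t>0$,*
$$\min_{a\in\mathbb H'}\{\|\ell-M^*a\|^2+t\|a\|^2\}=\max_{\varphi\ne0}\frac{\langle\ell,\varphi\rangle^2}{\|\varphi\|^2+t^{-1}\|M\varphi\|^2}.$$
*Suppose in addition that $\mathbb H'=\mathbb R^n$ and $t=\sigma^2$. Let $\varphi$ have the centered GP prior with RKHS $\mathbb H$, and let $Z=M\varphi+N(0,\sigma^2I)$. Then the common value above is the posterior variance of $\ell(\varphi)$, and the posterior mean is $a^TZ$ for the minimizing $a$.*

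Equation (5) is the case $\mathbb H=H^s$, $\mathbb H'=\mathbb V$ and $t=1/n$, with $\langle Mk,v\rangle_{H^2}=\int k\nabla u\cdot\nabla v$.

**Lemma 11.** *The following hold uniformly over $f\in\mathcal F$.*

*(a) $\|u_f\|_{H^{s+1}}\lesssim1$. In particular, $\|u_f\|_{C^4}+\|f\|_{C^3}\lesssim1$.*

*(b) $\|L_fv\|_2\asymp\|v\|_{H^2}$ on $\mathbb V$, and $\|L_f^{-1}F\|_2\asymp\|F\|_{-2}$.*

*(c) $\|L_f^{-1}\nabla\cdot G\|_\infty\lesssim\|G\|_{2d}$ for vector fields $G$.*

*(d) $u_f<0$ in $\mathcal O$, uniformly on compact subsets, and $|u_f|+|\nabla u_f|\gtrsim1$ on $\bar{\mathcal O}$.*

*(e) $\|k\|_2\lesssim\|\nabla\cdot(k\nabla u_f)\|_2$ for $k\in H^1$.*

For the last lemma, let $f\in\mathcal F_c$. Write $\Lambda=\Lambda_f$, $\lambda=\lambda_{\max}(\Lambda)$ and $T=T_f$, and let $\phi_t$ be the flow of $\nabla u$.

By Lemma 11(a,d), we can fix a small $r_0>0$, uniformly over $\mathcal F_c$, with the following properties. The open ball $U$ of radius $r_0$ about $x_f$ is at distance at least $r_0$ from $\partial\mathcal O$, and $\nabla^2u\ge(c/2)I$ on $\bar U$. Trajectories then leave $U$, and any smaller concentric ball, without returning. If a trajectory stays in $\bar U$ up to time $t$, then
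$$|\phi_{t'}x-x_f|\le r_0e^{-c(t-t')/2}\qquad(0\le t'\le t).$$
Since $\nabla^2u$ is Lipschitz, we may also take $r_0$ so small that every path $y$ obeying this bound satisfies
$$\int_0^t\|\nabla^2u(y_{t'})-\Lambda\|\,dt'\le\log(3/2). \tag{7}$$
Let $\tau$ and $\tau_U$ be the exit times from $\mathcal O$ and $U$. Let $\chi_0\in C_c^\infty(U)$ be a translate of a fixed cutoff, equal to one on the concentric ball of radius $r_0/2$.

**Lemma 12.** *For $\psi\in C^3(\bar{\mathcal O})$, define*
$$v(x)=\int_0^{\tau(x)}\psi(\phi_tx)\,dt,\qquad w=\chi_0v,\qquad\Psi=\chi_0f\psi-v\,b\cdot\nabla\chi_0.$$

*(a) Uniformly over $\mathcal F_c$, the function $(1-\chi_0)v$ is bounded in $\mathbb V$, and*
$$[w]_j+[\Psi]_j\lesssim2^{-j\min(T,5)/2}.$$
*For $k\in C^1(\bar{\mathcal O})$,*
$$\langle\Psi,k/f\rangle=\int w\,\nabla\cdot(k\nabla u),\qquad\int\psi k=\int v\,\nabla\cdot(k\nabla u). \tag{8}$$

*(b) Suppose $\psi(x_f)\ne0$, and let $\nu$ be a unit eigenvector of $\Lambda$ for $\lambda$. Define*
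$$\Delta_\delta^4w(x)=6w(x)-4\sum_\pm w(x\pm\delta\nu)+\sum_\pm w(x\pm2\delta\nu).$$
*Then $\|\Delta_\delta^4w\|_2^2\gtrsim\delta^T$ for all small $\delta>0$, with a constant depending on $f$ and $\psi$.*

### A.4 Proofs of auxiliary results

**Proof of Lemma 10.** The minimizer is $a=(MM^*+tI)^{-1}M\ell$. The minimum is
$$\|\ell\|^2-\langle M\ell,(MM^*+tI)^{-1}M\ell\rangle=\langle\ell,(I+t^{-1}M^*M)^{-1}\ell\rangle.$$
The right side equals the maximum, by the Cauchy–Schwarz inequality. The left side and $a^TZ$ are the usual Gaussian conditioning formulas. ∎

**Proof of Lemma 11.** Part (b) is the global $H^2$ estimate for uniformly elliptic operators with Lipschitz coefficients, together with duality. Part (c) is the global maximum estimate for right sides $\nabla\cdot G$ with $G\in L^p$, $p>d$. These are Theorems 8.12 and 8.16 of Gilbarg and Trudinger (2001).

For (a), write $\Delta u=(g-\nabla f\cdot\nabla u)/f$. Since $s-1>d/2$, multiplication by an element of $H^{s-1}$ is bounded on $H^j$ for $0\le j\le s-1$. Starting from (b), regularity for the Dirichlet Laplacian raises the smoothness of $u$ one order at a time, up to $H^{s+1}$. The embeddings follow from $s\ge d+3$.

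For each $f$, part (d) follows from the strong maximum principle and Hopf's lemma. The set $\mathcal F$ is compact in $C^1$. The map $f\mapsto u_f$ is continuous into $H^1$, and hence into $C^1$ by (a). This gives uniformity.

For (e), we use a weighted identity of the kind in Bonito et al. (2017). The weight $-u/f$ vanishes on the boundary, so integration by parts and (2) give
$$\int\Big(-\frac uf\Big)k\,\nabla\cdot(k\nabla u)=\frac12\int\Big(\frac{|\nabla u|^2}{f}+\frac{|u|g}{f^2}\Big)k^2\gtrsim\|k\|_2^2.$$
The Cauchy–Schwarz inequality completes the proof. ∎

**Proof of Lemma 12.** (a) Outside the ball of radius $r_0/2$, the potential increases along trajectories at a rate bounded below. The exit time $\tau$ is therefore bounded there. The flow is $C^3$ and crosses $\partial\mathcal O$ transversally. By the implicit function theorem, $\tau$ and $v$ are bounded in $C^3$ on this region. Also $v=0$ on $\partial\mathcal O$. Thus $(1-\chi_0)v$ is bounded in $\mathbb V$, and $\Psi$ is bounded in $C^3$, which gives $[\Psi]_j\lesssim2^{-3j}$.

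Away from $x_f$, we have $\nabla u\cdot\nabla v=-\psi$ and $b\cdot\nabla w=-\Psi$. Near $x_f$, the function $v$ grows at most logarithmically and $|\nabla u|\lesssim|x-x_f|$. Integrating by parts outside a shrinking ball about $x_f$ proves (8).

Put $q=\Psi/f\in C_c^3(U)$. Let $q_t=q\circ\phi_t$ on $\phi_{-t}U$, and let $q_t=0$ elsewhere. Then $w=\int_0^\infty q_t\,dt$ away from $x_f$. Liouville's formula and (7) give
$$|\phi_{-t}U|\asymp e^{-t\operatorname{tr}\Lambda}=e^{-T\lambda t}. \tag{9}$$

By (7), the linearized flow from time $t'$ to time $t$ has norm $O(e^{\lambda(t-t')})$ within $U$. For $j=2,3$, the variational equation for $\nabla^j\phi_t$ has a forcing term of order $e^{j\lambda t}$. Duhamel's formula therefore gives $|\nabla^j\phi_t|\lesssim e^{j\lambda t}$ on $\phi_{-t}U$ for $1\le j\le3$. It follows that
$$\|q_t\|_2\lesssim e^{-T\lambda t/2},\qquad\|q_t\|_{H^3}\lesssim e^{(3-T/2)\lambda t}.$$
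With $T'=\min(T,5)\in[1,5]$, we obtain
$$[w]_j\lesssim\int_0^\infty e^{-T'\lambda t/2}\min\{1,2^{-3j}e^{3\lambda t}\}\,dt\lesssim2^{-jT'/2}.$$

(b) The integral of $|\phi_tx-x_f|$ up to time $\tau_U(x)$ is bounded. Hence, near $x_f$,
$$w(x)=\psi(x_f)\tau_U(x)+O(1). \tag{10}$$
Let $t_\delta=\lambda^{-1}\log(1/\delta)$. Take $x\ne x_f$ in $D=\phi_{-(t_\delta+L)}U$, where $L$ is a large constant. For $i\in\{\pm1,\pm2\}$, put
$$z(t)=\phi_t(x+i\delta\nu)-\phi_t(x).$$
Let $t_*$ be the first time at which either trajectory leaves $U$.

Before $t_*$, we have $z'=A(t)z$, where $A(t)$ is the average of $\nabla^2u$ over the segment joining the two trajectories. By (7), $\int_0^{t_*}\|A-\Lambda\|\le\log(3/2)$. The matrix $e^{(\Lambda-\lambda I)t}$ has norm one and fixes $\nu$. Gronwall's inequality therefore gives
$$|e^{-\lambda t}z(t)-i\delta\nu|\le|i|\delta/2,$$
so that
$$\tfrac12\delta e^{\lambda t}\le|z(t)|\le3\delta e^{\lambda t}\qquad(t\le t_*).$$

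Since $|z|\le2r_0$, we get $t_*\le t_\delta+\lambda^{-1}\log(4r_0)$. For large $L$, the point $\phi_{t_*}x$ is then within $r_0/2$ of $x_f$. Thus $t_*=\tau_U(x+i\delta\nu)$ and $|z(t_*)|\ge r_0/2$, which gives $t_*\ge t_\delta+\lambda^{-1}\log(r_0/6)$.

We have shown that $\tau_U(x+i\delta\nu)=t_\delta+O(1)$, with a bound independent of $L$. On the other hand, $\tau_U(x)\ge t_\delta+L$. By (10),
$$|\Delta_\delta^4w(x)|\ge6|\psi(x_f)|L-O(1)\ge1$$
almost everywhere on $D$, once $L$ is fixed large enough. By (9), $|D|\asymp\delta^T$, which proves the claim. ∎
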